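\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{parskip}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cub}{\mathsf{C}}
\newcommand{\sfp}{\mathsf{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{proposition}{Proposition}
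\newtheorem{assumption}{Assumption}

\title[Schr\"odinger Bridges with Different Marginals]{Schr\"odinger Bridges with Different Marginals: the Score Expansion on Manifolds and the Exact Error of the Mirror Langevin Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first order behavior of small temperature Schr\"odinger bridges between different marginals. On any complete and stochastically complete manifold, if the Fisher information is integrable along the McCann interpolation, the bridge at temperature $\eps$ is within $o(\eps)$ of an explicit kernel in relative entropy. Wherever the data are locally smooth, the first correction to the gradient of the potential is then $\eps/2$ times the score of the marginal. No curvature bound or log-concavity is needed, and the integrability condition cannot be dropped. On $\rr^d$ we verify the condition for all positive $C^3$ densities with polynomially growing scores and enough moments, assuming nothing about the Brenier map $\nabla\varphi$. In this class we prove a conjecture of Mulcahy and Pal with its exact constant: the relative entropy of the Mirror Langevin coupling with respect to the bridge is $\frac{\eps}{48}\int|\nabla^3\varphi|_g^2\,d\mu+o(\eps)$, where $g=\nabla^2\varphi$. No reversible process does better.
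\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $M$ be a smooth, connected, complete $d$-dimensional Riemannian manifold without boundary on which Brownian motion does not explode. Let $p_t$ be the heat kernel of $\frac12\Delta$ and $P_t$ its semigroup. We identify measures with their densities with respect to the volume. Given probability measures $\mu,\nu\in\cP_2(M)$ and a temperature $\eps>0$, the static \textbf{Schr\"odinger bridge} is the coupling
\begin{equation}\label{eq:sb}
\pi^\eps:=\argmin_{\pi\in\Pi(\mu,\nu)}H(\pi|p_\eps),\qquad \pi^\eps(x,y)=a^\eps(x)\,b^\eps(y)\,p_\eps(x,y),
\end{equation}
where $H(\pi|\kappa)=\int\log(d\pi/d\kappa)\,d\pi$. To leading order in $\eps$ this is optimal transport. Under suitable assumptions $-\eps\nabla\log a^\eps$ tends to $\nabla\theta_0$, where $\theta_0$ is the Kantorovich potential and $x\mapsto\exp_x(\nabla\theta_0(x))$ is the optimal map \cite{Leo14,CCGT23}. This paper is about the next order.

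When $\mu=\nu$, the bridge is within $o(\eps^2)$ of the two point law of a stationary Langevin diffusion, and $\nabla\log a^\eps$ converges to half of the \textbf{score} $\nabla\log\mu$. This was shown on $\rr^d$ in \cite{AHMP25} and on manifolds by Mulcahy and Pal \cite{MP25}. For different marginals on $\rr^d$, the same authors replace the Langevin diffusion by the Mirror Langevin diffusion and obtain an error $o(1)$ in relative entropy \cite[Theorem 4]{MP25}. They conjecture that the error is $O(\eps)$ but in general not $o(\eps)$, and that the barycentric projection of $\pi^\eps$ is within $O(\eps)$ of the Brenier map in $L^2(\mu)$. In \cite{MP26} they use another process to identify this last difference as $\frac\eps2\nabla\log\mu+o(\eps)$, for strongly log-concave marginals, and leave the entropy conjecture open. Both papers assume global bounds on the second, third and fourth derivatives of the Brenier potential, which are hard to verify from the marginals.

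We work instead with one integral condition. Let $(\rho_t,\,t\in[0,1])$ be the McCann interpolation from $\mu$ to $\nu$, let $I(\rho)=4\int|\nabla\sqrt\rho|^2$ be the Fisher information, and set
\[
\cI:=\int_0^1I(\rho_t)\,dt .
\]
This quantity is the second order coefficient of the entropic cost \cite{CT21,CRLVP20}. Our guiding observation is that conjugating the heat semigroup by the Hopf--Lax evolution of $\theta_0$ gives a contraction of $L^2$ whose dissipation is a Fisher information. After this conjugation the problem behaves like the same marginal one, where $a^\eps\approx\sqrt\mu$. With $\theta_1$ the Kantorovich potential dual to $\theta_0$, this suggests the kernel
\begin{equation}\label{eq:K}
K_\eps(x,y):=\sqrt{\mu(x)\nu(y)}\;e^{(\theta_1(y)-\theta_0(x))/\eps}\,p_\eps(x,y),\qquad Z_\eps:=\iint K_\eps .
\end{equation}

\begin{informaltheorem}[Theorems \ref{thm:kernel} and \ref{thm:score} below]
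If $\cI<\infty$, then $H(\pi^\eps|K_\eps/Z_\eps)=o(\eps)$. On every open set where $\log\mu\in C^1$ and $\theta_0\in C^3$,
\begin{equation}\label{eq:intro-score}
\eps\nabla\log a^\eps=-\nabla\theta_0+\frac\eps2\nabla\log\mu+o(\eps)\quad\text{locally in }L^1 .
\end{equation}
\end{informaltheorem}

The correction in \eqref{eq:intro-score} depends neither on $\nu$ nor on the curvature. Although it is local, its validity is a global matter. Proposition \ref{prop:counter} gives H\"older densities on the circle for which \eqref{eq:intro-score} fails on an arc where both densities are constant. If the optimal map is smooth everywhere, more is true.

\begin{informaltheorem}[Theorem \ref{thm:all-orders}]
If $M$ is compact and $\log\mu,\log\nu,\theta_0$ are smooth, then $\eps\nabla\log a^\eps$ has an expansion to all orders in every $C^k$. The score term is the only odd power of $\eps$ in it.
\end{informaltheorem}

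A formal WKB derivation of the score term on $\rr^d$ appears in \cite{Mor24}, and an expansion of the potentials is announced in \cite{LV23}. Expansions of arbitrary order on the flat torus, for marginals that are equal or close, are proved in \cite{YKS26}. Approximations related to \eqref{eq:K} are used on $\rr^d$ in \cite{Pal24,PNW21}.

Now let $\mu=e^{-f}$ and $\nu=e^{-h}$ be densities on $\rr^d$ with Brenier map $x\mapsto x^*=\nabla\varphi(x)$ and Hessian metric $g=\nabla^2\varphi$. The stationary \textbf{Mirror Langevin diffusion} is given, with $Y_t=X_t^*$ and $X_0\sim\mu$, by
\begin{equation}\label{eq:MLD}\tag{MLD}
dX_t=-\tfrac12\nabla h(Y_t)\,dt+g(X_t)^{-1/2}dB_t,\qquad dY_t=-\tfrac12\nabla f(X_t)\,dt+g(X_t)^{1/2}dB_t .
\end{equation}
Set $\bar\ell_\eps=\mathrm{Law}(X_0,Y_\eps)\in\Pi(\mu,\nu)$ and, summing over repeated indices,
\begin{equation}\label{eq:BC}
\cB:=\int\nabla f(x)\cdot\nabla h(x^*)\,d\mu,\qquad \cC:=\int g^{ii'}g^{jj'}g^{kk'}\varphi_{ijk}\,\varphi_{i'j'k'}\,d\mu .
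\end{equation}

\begin{informaltheorem}[Theorems \ref{thm:euclid} and \ref{thm:mld}]
Suppose that $f,h\in C^3$ have polynomially growing gradients and that $\mu,\nu$ have enough moments. Then $\cI=\cB+\cC/3<\infty$, and
\[
\E_{\pi^\eps}[Y|X=x]=\nabla\varphi(x)-\frac\eps2\nabla f(x)+o(\eps)\ \text{ locally in }L^1,\qquad H(\bar\ell_\eps|\pi^\eps)=\frac{\cC}{48}\,\eps+o(\eps).
\]
The constant $\cC/48$ cannot be lowered by replacing $(X_0,X_\eps)$ with any other exchangeable pair. The same holds if $\nabla\varphi$ is bi-Lipschitz and $I(\mu),I(\nu)<\infty$, and then the first expansion holds in $L^2(\mu)$.
\end{informaltheorem}

This proves every part of the conjecture in \cite{MP25}, under weaker hypotheses than were anticipated. The error is $o(\eps)$ exactly when the Brenier map is affine. It was suggested in \cite{MP25} that the loss comes from the curvature of the Hessian manifold. The proof shows that it comes from the irreversibility of the bridge, which is measured by the Amari--Chentsov tensor $\nabla^3\varphi$. In particular the loss is present when $d=1$, where every metric is flat.

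\subsection{Settings covered.}
On $\rr^d$ the two marginals may be any Gaussian mixtures, Gaussian convolutions of compactly supported measures, densities with coercive polynomial potentials, or Student laws with finite variance. The Brenier map need not be Lipschitz. On spheres and flat tori, Theorem \ref{thm:all-orders} applies to all smooth positive densities, by \cite{Loe11,CE99}. On any compact manifold with positive $C^2$ densities, $\theta_0$ is $C^3$ on an open set of full measure \cite{DPF15}, so $\cI<\infty$ implies \eqref{eq:intro-score} in $\mu$-probability. We do not decide whether \eqref{eq:intro-score} survives for smooth positive densities on a compact manifold when $\cI=\infty$.

\subsection{Outline of Paper.}
Section \ref{sec:prelim} collects background. Section \ref{sec:kernel} compares $\pi^\eps$ with $K_\eps$, and Section \ref{sec:potentials} studies the potentials on manifolds. Section \ref{sec:euclid} proves an integral estimate for $\nabla^3\varphi$ and applies the general theory on $\rr^d$. Section \ref{sec:mld} treats the Mirror Langevin diffusion. Three technical proofs are in the Appendix.

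\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that do not depend on $\eps\in(0,1]$. We fix smooth compactly supported cutoffs $0\le\chi_R\uparrow1$ with $|\nabla\chi_R|\le1/R$. We set $I(\rho)=\infty$ unless $\sqrt\rho\in H^1(M)$, and write $\Ent(\mu)=\int\log\mu\,d\mu$.

\begin{assumption}\label{ass:manifold}
The manifold $M$ is as in Section \ref{sec:introduction}. The measures $\mu,\nu\in\cP_2(M)$ have densities with $\log\mu\in L^1(\mu)$ and $\log\nu\in L^1(\nu)$, and $\cI<\infty$.
\end{assumption}

\subsection{Optimal Transport}
The following facts are in \cite{McC01,Vil09,FG11}. Let $Q_t\theta(z)=\inf_x\{\theta(x)+\dist^2(x,z)/2t\}$. There are potentials $\theta_0\in L^1(\mu)$ and $\theta_1\in L^1(\nu)$ with
\[
\theta_1=Q_1\theta_0,\qquad-\theta_0=Q_1(-\theta_1),\qquad\int\theta_1\,d\nu-\int\theta_0\,d\mu=\tfrac12\Was^2(\mu,\nu).
\]
Both $\theta_0$ and $-\theta_1$ are lower semicontinuous with values in $(-\infty,\infty]$. For $0<t<1$, the functions $\theta_t:=Q_t\theta_0$ and $Q_{1-t}(-\theta_1)$ are finite and their sum is nonnegative.

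Call a minimizing geodesic from $x$ to $y$, parametrized by $[0,1]$, \textbf{calibrated} if $\theta_1(y)-\theta_0(x)=\frac12\dist^2(x,y)$. Distinct calibrated geodesics do not meet at any time $t\in(0,1)$. For $\mu$-a.e.\ $x$, the function $\theta_0$ is differentiable at $x$ and $T_t(x):=\exp_x(t\nabla\theta_0(x))$ is the unique calibrated geodesic starting at $x$. The McCann interpolation $\rho_t=(T_t)_\#\mu$ solves $\partial_t\rho_t+\Div(\rho_tv_t)=0$, where $v_t\circ T_t=\partial_tT_t$, and $\int|v_t|^2d\rho_t=\Was^2(\mu,\nu)$.

\subsection{Schr\"odinger Bridge}
For every $\pi\in\Pi(\mu,\nu)$,
\begin{equation}\label{eq:change-ref}
H(\pi|p_\eps)=H(\pi|K_\eps)+\frac1{2\eps}\Was^2(\mu,\nu)+\frac12\big(\Ent(\mu)+\Ent(\nu)\big).
\end{equation}
We will see that $Z_\eps\le1$, so both sides are well defined. If they are finite for some $\pi$, then the minimizer exists, is unique and has the product form \eqref{eq:sb} \cite[Theorem 2.1]{Nut22}. Define
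\begin{equation}\label{eq:S}
S^\eps_t:=\eps\log P_{\eps(1-t)}b^\eps,\qquad\text{so that}\qquad\eps\log a^\eps=\eps\log\mu-S_0^\eps\quad\mu\text{-a.e.}
\end{equation}
Let $\mu p_\eps$ be the probability density $\mu(x)p_\eps(x,y)$. We use the standard duality formula
\begin{equation}\label{eq:duality}
\inf_{\pi\in\Pi(\mu,\nu)}H(\pi|\mu p_\eps)=\sup_{\phi\in C_b(M)}\Big\{\int\phi\,d\nu-\int\log P_\eps e^\phi\,d\mu\Big\}.
\end{equation}
Indeed, the left side is convex and weakly lower semicontinuous in $\nu$, and its Legendre transform is $\int\log P_\eps e^\phi d\mu$ by the Gibbs variational principle.

\subsection{Heat Semigroup}
The first estimate is a form of the integrated maximum principle of Aronson, Davies and Gaffney \cite[Chapter 12]{Gri09}, with the dissipation term retained. It is proved in the Appendix.

\begin{proposition}\label{prop:contraction}
Let $\theta:M\to(-\infty,\infty]$ be Borel with $Q_t\theta$ finite for $0<t<1$, and let $0\le w\in L^2(M)$. Then $u_t:=e^{Q_t\theta/\eps}P_{\eps t}(e^{-\theta/\eps}w)$, with the convention $0\cdot\infty=0$, satisfies
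\[
\|u_t\|_2^2+\eps\int_0^t\|\nabla u_s\|_2^2\,ds\le\|w\|_2^2,\qquad0<t\le1 .
\]
\end{proposition}

Taking $\theta=0$ on a set $A$ and $\theta=\infty$ elsewhere gives the familiar bound
\begin{equation}\label{eq:DG}
\|1_FP_{\eps t}(1_Aw)\|_2\le e^{-\dist^2(A,F)/2\eps t}\|w\|_2 .
\end{equation}
We also use the local Li--Yau inequality \cite[Theorem 1.2]{LY86}. For every bounded set $B\subset M$ there is $C_B$ such that every positive solution $u$ of $\partial_su=\frac12\Delta u$ on $(0,s_0)\times M$ satisfies
\begin{equation}\label{eq:LY}
|\nabla\log u|^2-\alpha\frac{\Delta u}{u}\le C_B\Big(\frac1s+\frac1{\alpha-1}\Big)\quad\text{on }(0,s_0)\times B,\quad\text{for all }\alpha\in(1,2].
\end{equation}
Finally, if $M$ is compact, then $|\nabla_x^kp_\eps|\le C_k\eps^{-k}p_\eps$ for all $k\ge1$ \cite{Hsu99}. Hence
\begin{equation}\label{eq:crude}
|\nabla^k\log P_\eps b|\le C_k\eps^{-k}\quad\text{for every nonzero integrable }b\ge0 .
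\end{equation}

\section{An Explicit Approximation to the Schr\"odinger Bridge}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
Under Assumption \ref{ass:manifold}, $Z_\eps\le1$, the bridge $\pi^\eps$ exists, and $S^\eps$ is smooth on $(0,1)\times M$. As $\eps\downarrow0$,
\begin{equation}\label{eq:kernel}
H(\pi^\eps|K_\eps/Z_\eps)=o(\eps),\qquad H(\pi^\eps|K_\eps)=\frac\eps8\,\cI+o(\eps),
\end{equation}
and
\begin{equation}\label{eq:drift}
\cE_\eps:=\int_0^1\!\!\int\Big|\frac{\nabla S^\eps_t-v_t}{\eps}-\frac12\nabla\log\rho_t\Big|^2d\rho_t\,dt\longrightarrow0 .
\end{equation}
\end{theorem}

By \eqref{eq:change-ref}, the second statement in \eqref{eq:kernel} is the cost expansion of \cite{CT21,CRLVP20}, here without curvature or support conditions. Step 2 below is the dual form of the entropic Benamou--Brenier inequality \cite{GLR17}. It corresponds to the comparison with the noisy McCann interpolation in \cite{MP26}.

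\begin{proof}
\textbf{Step 1: The mass of $K_\eps$.} Set
\[
u_t=e^{\theta_t/\eps}P_{\eps t}\big(e^{-\theta_0/\eps}\sqrt\mu\big),\qquad\tilde u_t=e^{-\theta_t/\eps}P_{\eps(1-t)}\big(e^{\theta_1/\eps}\sqrt\nu\big).
\]
Proposition \ref{prop:contraction}, applied to $\theta_0$ and to $-\theta_1$, gives $\|u_t\|_2\le1$ and $\|\tilde u_t\|_2\le1$ for $0<t<1$. By Tonelli's theorem, $Z_\eps=\int u_t\tilde u_t=\int u_1\sqrt\nu\le\|u_1\|_2$. Using Proposition \ref{prop:contraction} at $t=1$, we get $Z_\eps\le1$ and
\begin{equation}\label{eq:Z}
-\log Z_\eps\ge\frac\eps2\int_0^1\|\nabla u_t\|_2^2\,dt .
\end{equation}

\textbf{Step 2: The cost from above.} Let $w_t^\pm=\pm v_t/\eps+\frac12\nabla\log\rho_t$, and let $\|\cdot\|$ be the norm of $L^2(d\rho_t\,dt)$. For $\phi\in C_b(M)$, the function $\ell_t=\log P_{\eps(1-t)}e^\phi$ is bounded and continuous, and solves $\partial_t\ell+\frac\eps2(\Delta\ell+|\nabla\ell|^2)=0$ for $t<1$. The continuity equation and one integration by parts give
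\[
\frac d{dt}\int\chi_R^2\ell_t\,d\rho_t=\frac\eps2\int\chi_R^2\big(|w_t^+|^2-|\nabla\ell_t-w_t^+|^2\big)d\rho_t+\int\chi_R\nabla\chi_R\cdot(2\ell_tv_t+\eps\nabla\ell_t)\,d\rho_t .
\]
The time integral of the last term is at most a constant independent of $R$ times $R^{-1}(1+\|\chi_R(\nabla\ell-w^+)\|^2)$. Integrating in $t$ and letting $R\to\infty$,
\begin{equation}\label{eq:forward}
\int\phi\,d\nu-\int\log P_\eps e^\phi\,d\mu+\frac\eps2\|\nabla\ell-w^+\|^2\le\frac\eps2\|w^+\|^2 .
\end{equation}
So \eqref{eq:duality} is finite and $\pi^\eps$ exists.

Take a maximizing sequence $\phi_n$ in \eqref{eq:duality}, and let $\pi_n=\mu(x)p_\eps(x,y)e^{\phi_n(y)}/P_\eps e^{\phi_n}(x)$. Then $H(\pi^\eps|\pi_n)$ equals the duality gap of $\phi_n$, so it tends to $0$. By Pinsker's inequality, along a subsequence there is a point $x_0$ with $P_\eps b^\eps(x_0)<\infty$ at which $\pi_n(\cdot|x_0)\to\pi^\eps(\cdot|x_0)$ in $L^1$. After adding constants to $\phi_n$, this says that $e^{\phi_n}\to b^\eps$ in $L^1(p_\eps(x_0,\cdot))$. Therefore $P_{\eps(1-t)}e^{\phi_n}\to P_{\eps(1-t)}b^\eps$ in $L^1(p_{\eps t}(x_0,\cdot))$, uniformly in $t$. By interior parabolic estimates, the convergence is locally smooth on $(0,1)\times M$. Fatou's lemma in \eqref{eq:forward} now gives
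\[
H(\pi^\eps|p_\eps)-\Ent(\mu)+\frac\eps2\cE_\eps\le\frac\eps2\|w^+\|^2 .
\]
Exchanging $\mu$ and $\nu$ gives $H(\pi^\eps|p_\eps)-\Ent(\nu)\le\frac\eps2\|w^-\|^2$. The two right sides add up to $\Was^2(\mu,\nu)/\eps+\eps\cI/4$. By \eqref{eq:change-ref} and \eqref{eq:Z},
\begin{equation}\label{eq:master}
H(\pi^\eps|K_\eps/Z_\eps)+\frac\eps2\int_0^1\|\nabla u_t\|_2^2\,dt\ \le\ H(\pi^\eps|K_\eps)\ \le\ \frac\eps8\,\cI-\frac\eps4\,\cE_\eps .
\end{equation}

\textbf{Step 3: The limit of $u_t$.} We claim that $u_t^2\to\rho_t$ weakly for each $t\in(0,1)$. Given this, Rellich's theorem shows that $\liminf\|\nabla u_t\|_2^2\ge\frac14I(\rho_t)$. By Fatou's lemma the second term in \eqref{eq:master} is then at least $\frac\eps8\cI-o(\eps)$, and all assertions follow.

By \eqref{eq:master}, both $-\log Z_\eps$ and $H(\pi^\eps|K_\eps/Z_\eps)$ are at most $\eps\cI/8$. So the marginals of $K_\eps$ converge to $\mu$ and $\nu$, and $\|u_t-\tilde u_t\|_2^2\le2-2Z_\eps\to0$. It is thus enough to identify the limit of $u_t\tilde u_t$. This is the $z$-marginal of
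\[
\kappa_\eps(x,z,y)=\sqrt{\mu(x)\nu(y)}\,e^{(\theta_1(y)-\theta_0(x))/\eps}\,p_{\eps t}(x,z)\,p_{\eps(1-t)}(z,y),
\]
whose $(x,y)$-marginal is $K_\eps$. By \eqref{eq:DG} and Cauchy--Schwarz,
\[
\eps\log\kappa_\eps(A\times F\times B)\le\sup_B\theta_1-\inf_A\theta_0-\frac{\dist^2(A,F)}{2t}-\frac{\dist^2(F,B)}{2(1-t)} .
\]
Taking $A,B$ compact and $F$ the complement of a large ball shows that $\kappa_\eps$ is tight as $\eps\downarrow0$. Taking three small balls and using semicontinuity shows that every limit is carried by the triples with
\[
\frac{\dist^2(x,z)}{2t}+\frac{\dist^2(z,y)}{2(1-t)}\le\theta_1(y)-\theta_0(x).
\]
The right side is at most $\frac12\dist^2(x,y)$, so $z$ is the time $t$ point of a calibrated geodesic from $x$ to $y$. Since $x$ has law $\mu$, we get $z=T_t(x)$ almost surely. This proves the claim.
\end{proof}

\section{Schr\"odinger Potential Analysis}\label{sec:potentials}

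\subsection{The Score Expansion}
The limit \eqref{eq:drift} is an average over time, whereas $a^\eps$ is determined by $S^\eps$ at $t=0$. We pass from one to the other by a local differential inequality. This needs no heat kernel expansion and no information about the cut locus.

\begin{theorem}\label{thm:score}
Let Assumption \ref{ass:manifold} hold. Let $\Omega\subset M$ be an open set on which $\mu$ is positive and $C^1$, and $\theta_0$ is $C^3$. Then $S_0^\eps$ is smooth on $\Omega$, and in $L^1_{\mathrm{loc}}(\Omega)$
\begin{equation}\label{eq:score}
\lim_{\eps\downarrow0}\frac{\nabla S_0^\eps-\nabla\theta_0}{\eps}=\lim_{\eps\downarrow0}\Big(\nabla\log a^\eps+\frac{\nabla\theta_0}{\eps}\Big)=\frac12\nabla\log\mu .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:S} it suffices to prove the first limit. Fix small concentric balls $B\Subset B'\Subset\Omega$. By continuity, $t\mapsto T_t(x)$ is calibrated for every $x\in B'$. For $t$ in a short interval $[0,t_0]$, with $t_0\le\frac12$, the map $T_t$ is a $C^2$ diffeomorphism of $B'$ onto a neighborhood of $\overline B$. Since calibrated geodesics do not meet, no other mass reaches $B$. Hence on $[0,t_0]\times\overline B$ the density $\rho$ is positive and $C^1$, the field $v$ is $C^2$, and $\partial_tv+\nabla_vv=0$.

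\textbf{Step 1: A one-sided bound.} Write $V=\nabla S^\eps$. Apply \eqref{eq:LY} to $P_sb^\eps$ and multiply by $\eps$. On $(0,t_0]\times B$ we obtain
\[
-\alpha\Delta S^\eps\le\frac{\alpha-1}{\eps}|V|^2+C+\frac{C\eps}{\alpha-1}.
\]
At each point choose $\alpha-1=\eps/(1+|V|)$. This gives
\begin{equation}\label{eq:one-sided}
\Div V=\Delta S^\eps\ge-C(1+|V|).
\end{equation}

\textbf{Step 2: The differential inequality.} Fix a smooth vector field $\eta$ on $\overline B$, on which constants may now depend. Define $\omega$ by $V=v+\eps\eta+\eps\omega$. Let $\cD=\partial_t+\nabla_V+\frac\eps2\Delta$, where $\Delta$ acts on vector fields as the connection Laplacian. Differentiating $\partial_tS^\eps+\frac12|\nabla S^\eps|^2+\frac\eps2\Delta S^\eps=0$ gives $\cD V=\frac\eps2\Ric\,V$. Therefore
\[
\cD\omega=\tfrac12\Ric\,V-\nabla_{\eta+\omega}v-\tfrac12\Delta v-\nabla_V\eta-\tfrac\eps2\Delta\eta .
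\]
Since $|V|\le C+|\omega|$, the right side is bounded by $C(1+|\omega|)$. By Kato's inequality, $\cD|\omega|\ge-C(1+|\omega|)$ in distributions. For $0\le\chi\in C_c^\infty(B)$, integration by parts and \eqref{eq:one-sided} yield
\[
\frac d{dt}\int\chi|\omega_t|\ge\int\Big(\chi\Div V+V\cdot\nabla\chi-\frac\eps2\Delta\chi\Big)|\omega_t|-C\int_B(1+|\omega_t|)\ge-C\int_B(1+|\omega_t|^2).
\]
Hence, for $0<t<\delta\le t_0/2$,
\begin{equation}\label{eq:trace}
\int\chi|\omega_t|\le\frac1\delta\int_\delta^{2\delta}\!\!\int\chi|\omega_s|\,ds+C\int_0^{2\delta}\!\!\int_B(1+|\omega_s|^2)\,ds .
\end{equation}
The right side is finite because $\cE_\eps<\infty$.

\textbf{Step 3: Regularity at $t=0$.} Fix $\eps$. By \eqref{eq:LY}, $\partial_s\log p_s(x,y)$ is bounded below for $x\in B$, $y\in M$ and $s\in[\eps/2,\eps]$. So $S_t^\eps\to S_0^\eps$ pointwise on $B$ as $t\downarrow0$, by monotone convergence, and the limit is finite a.e.\ by \eqref{eq:S}. By \eqref{eq:trace} and the Poincar\'e inequality, $S_t^\eps$ stays bounded in $L^1_{\mathrm{loc}}(B)$ as $t\downarrow0$. By \eqref{eq:one-sided} and the local maximum principle \cite[Theorem 9.20]{GT01}, it stays locally bounded above. Thus $P_sb^\eps$ is a locally bounded solution of the heat equation in $B$ up to $s=\eps$, and it is smooth up to that time. Consequently $S_0^\eps$ is smooth on $B$ and \eqref{eq:trace} holds at $t=0$.

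\textbf{Step 4: Conclusion.} By \eqref{eq:drift}, $\omega\to\frac12\nabla\log\rho-\eta$ in $L^2([0,t_0]\times B)$, and this limit is continuous. In \eqref{eq:trace} at $t=0$, let $\eps\downarrow0$ and then $\delta\downarrow0$:
\[
\limsup_{\eps\downarrow0}\int\chi\,\Big|\frac{\nabla S_0^\eps-\nabla\theta_0}{\eps}-\eta\Big|\le\int\chi\,\Big|\frac12\nabla\log\mu-\eta\Big| .
\]
Finally let $\eta$ approach $\frac12\nabla\log\mu$ uniformly on $B$.
\end{proof}

\subsection{Expansion to All Orders}
For the rest of this section $M$ is compact. We first show that approximate solutions of the Schr\"odinger system are close to the true one, with only a polynomial loss in $\eps$.

\begin{proposition}\label{prop:stability}
Let $c\le\mu,\nu\le1/c$. Suppose that $\tilde\pi=\tilde a(x)\tilde b(y)p_\eps(x,y)$ has marginals $\tilde\mu,\tilde\nu$ with $|\log(\tilde\mu/\mu)|,|\log(\tilde\nu/\nu)|\le\sigma\le1$. Then for every $k\ge0$,
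\[
\|\nabla\log P_\eps b^\eps-\nabla\log P_\eps\tilde b\|_{C^k}\le C(M,c,k)\,\sigma^{1/4}\eps^{-k-d-1}.
\]
\end{proposition}

\begin{proof}
Write $\pi^\eps=e^{\phi(x)+\psi(y)}\tilde\pi$. Since $a^\eps P_\eps b^\eps=\mu$ and $\tilde aP_\eps\tilde b=\tilde\mu$, the oscillation of $\phi$ is at most $C/\eps$ by \eqref{eq:crude}. The same holds for $\psi$. The total masses of $\pi^\eps$ and $\tilde\pi$ are comparable, so we may assume $|\phi|,|\psi|\le C/\eps$. Then
\[
4\iint\big(\sqrt{\pi^\eps}-\sqrt{\tilde\pi}\big)^2\le\iint(\pi^\eps-\tilde\pi)\log\frac{\pi^\eps}{\tilde\pi}=\int\phi\,(\mu-\tilde\mu)+\int\psi\,(\nu-\tilde\nu)\le\frac{C\sigma}{\eps},
\]
so $\|\pi^\eps-\tilde\pi\|_1\le C\sqrt{\sigma/\eps}$. The field to be estimated is
\[
W(x)=\int\nabla_x\log p_\eps(x,y)\,\big(\pi^\eps(dy|x)-\tilde\pi(dy|x)\big),
\]
so $\|W\|_1\le C\sigma^{1/2}\eps^{-3/2}$. Also $\|W\|_{C^{2k+d}}\le C\eps^{-2k-d-1}$ by \eqref{eq:crude}. The interpolation inequality $\|W\|_{C^k}^2\le C\|W\|_1\|W\|_{C^{2k+d}}$ finishes the proof.
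\end{proof}

\begin{theorem}\label{thm:all-orders}
Let $M$ be compact, let $\mu,\nu$ be smooth and positive, and suppose that $\theta_0$ is smooth. There are smooth functions $\vartheta_1,\vartheta_2,\dots$ such that, for all $N$ and $k$,
\[
\eps\nabla\log a^\eps=-\nabla\theta_0+\frac\eps2\nabla\log\mu-\sum_{j=1}^N\eps^{2j}\nabla\vartheta_j+O(\eps^{2N+2})\quad\text{in }C^k(M).
\]
\end{theorem}

\begin{proof}
Each $T_t$ is a diffeomorphism. For $t<1$ this follows from Mather's shortening lemma \cite[Chapter 8]{Vil09}, and for $t=1$ from the Jacobian equation and a.e.\ injectivity. So $\theta_t$ and $\log\rho_t$ are smooth on $[0,1]\times M$, and $v_t=\nabla\theta_t$.

For functions $\lambda,\Theta$ on $[0,1]\times M$, put $A^\pm=\exp(\lambda/2\pm\Theta/\eps)$. Then
\begin{gather*}
\big(\partial_t\pm\tfrac\eps2\Delta\big)A^\pm=\big(\tfrac12E_1\pm\eps^{-1}E_2\big)A^\pm,\\
E_1=\partial_t\lambda+\nabla\Theta\cdot\nabla\lambda+\Delta\Theta,\qquad E_2=\partial_t\Theta+\tfrac12|\nabla\Theta|^2+\eps^2\big(\tfrac14\Delta\lambda+\tfrac18|\nabla\lambda|^2\big).
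\end{gather*}
Only $\eps^2$ appears in $E_1$ and $E_2$. We therefore look for $\lambda=\log\rho+\sum_{j=1}^N\eps^{2j}\lambda^{(j)}$ and $\Theta=\theta+\sum_{j=1}^N\eps^{2j}\Theta^{(j)}$ with $E_1,E_2=O(\eps^{2N+2})$ and $\lambda_0^{(j)}=\lambda^{(j)}_1=0$. The equations at order $0$ hold. At order $j\ge1$ they read
\[
(\partial_t+v\cdot\nabla)\Theta^{(j)}=F_j,\qquad(\partial_t+v\cdot\nabla)\lambda^{(j)}+\rho^{-1}\Div(\rho\nabla\Theta^{(j)})=G_j,
\]
where $F_j,G_j$ are smooth and determined by lower orders. Solve along $T_t$ with $\Theta_0^{(j)}=\vartheta_j$ and $\lambda_0^{(j)}=0$. Then $\lambda^{(j)}_1\circ T_1$ is a known function minus
\[
\mu^{-1}\Div(\mu\,\Sigma\nabla\vartheta_j),\qquad\Sigma=\int_0^1(dT_t^*\,dT_t)^{-1}dt>0 .
\]
This operator is elliptic and symmetric in $L^2(\mu)$, so some smooth $\vartheta_j$ makes $\lambda_1^{(j)}$ constant. The constant is zero, because $\frac d{dt}\int e^\lambda=\int e^\lambda E_1=O(\eps^{2j+2})$ for the sums stopped at $j$. This completes the induction.

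By the maximum principle, $P_\eps A_1^+=A_0^+e^{O(\eps^{2N+1})}$ and $P_\eps A_0^-=A_1^-e^{O(\eps^{2N+1})}$. So Proposition \ref{prop:stability} applies to $\tilde a=A_0^-$ and $\tilde b=A_1^+$ with $\sigma=C\eps^{2N+1}$. Also, $\log P_\eps A_1^+-\log A_0^+$ is $O(\eps^{N-k})$ in $C^{k}$, by \eqref{eq:crude} and interpolation. Since $\log a^\eps-\log A_0^-=\log A_0^+-\log P_\eps b^\eps$, we get
\[
\|\nabla\log a^\eps-\nabla\log A_0^-\|_{C^k}\le C\eps^{N/2-k-d-1}.
\]
The functions $\vartheta_j$ do not depend on $N$, and $N$ is arbitrary. The theorem follows.
\end{proof}

\subsection{A Global Hypothesis is Needed}
The next example uses oscillations that are too fine for the bridge to see, but that change the optimal map far away from where they occur.

\begin{proposition}\label{prop:counter}
For every $\alpha\in(0,\frac12)$ there are positive densities $\mu,\nu\in C^\alpha(\rr/\mathbb Z)$ and an open arc $\Omega$, on which $\mu=\nu=1$ and $\theta_0$ is affine, such that $\inf_\Omega|\nabla S_0^{\eps}-\nabla\theta_0|/\eps\to\infty$ along a sequence $\eps\downarrow0$.
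\end{proposition}

\begin{proof}
Lift to $\rr$, and let $F,G$ be primitives of $\mu,\nu$. The optimal map $T=\Id+\theta_0'$ is characterized by $G\circ T=F+c$ for a real number $c$, together with $\int_0^1(T-\Id)\,dx=0$ \cite{CE99}.

Fix $\beta\in(\alpha,\frac12)$ and a nonzero $\chi\in C_c^\infty((0,\frac14))$, and let $\Omega=(\frac12,\frac34)$. Start from $F_0=G_0=\Id$. Given a smooth pair $(\mu_n,\nu_n)$ with data $F_n,G_n,T_n,c_n$, set
\[
F_{n+1}=F_n+A,\quad G_{n+1}=G_n+B\circ T_n^{-1},\quad A=\delta^{1+\beta}\chi\sin(x/\delta),\quad B=\delta^{1+\beta}\chi\cos(x/\delta),
\]
with $A,B$ extended periodically. If $\delta=\delta_n$ is small enough at each stage, the densities stay in $[\frac12,2]$ and converge in $C^\alpha$ to a pair $(\mu,\nu)$, and $T_n\to T$ uniformly with $|T_n-\Id|\le\frac1{10}$. On $\Omega$ we then have $\mu_n=\nu_n=1$ and $T_n=\Id+c_n$. Fix $n$ and let $\delta\downarrow0$, with constants depending on $n$.

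\textbf{The optimal map moves.} Write $T_{n+1}(x)=T_n(x+e(x))$ and $\gamma=c_{n+1}-c_n$. Then
\[
F_n(x+e)-F_n(x)+B(x+e)=A(x)+\gamma,\qquad\int_0^1\big(T_n(x+e)-T_n(x)\big)dx=0 .
\]
The second equation forces $e$ to vanish somewhere, so the first gives $\gamma,e=O(\delta^{1+\beta})$. Taylor expansion of the first gives $e=(A-B+\gamma)(\mu_n^{-1}-B'\mu_n^{-2})+O(\delta^{1+3\beta})$. Insert this in the second and discard the oscillatory integrals:
\[
\gamma\int_0^1\frac{T_n'}{\mu_n}=-\frac{\delta^{1+2\beta}}{2}\int_0^1\frac{T_n'\chi^2}{\mu_n^2}+o(\delta^{1+2\beta}).
\]

\textbf{The bridge does not.} Let $\eps=\delta^{3/2+\beta}$, so that $\delta^2\ll\eps\ll|\gamma|$. Let $\pi_n^\eps$ be the bridge of $(\mu_n,\nu_n)$, and let $S_{0,n}^\eps$ be its potential. Apply Theorem \ref{thm:all-orders} in both directions. The conditional densities of $\pi_n^\eps$ are periodizations of densities proportional to $e^{-D/\eps+\psi}$, where $D$ is uniformly convex and $D'',\psi'$ are bounded in every $C^k$. So their $k$th derivatives are $O(\eps^{-k/2})$ in $L^1$. Integrating by parts $k$ times, the conditional expectations of $\nu_{n+1}/\nu_n$ given $x$, and of $\mu_{n+1}/\mu_n$ given $y$, are $1+O((\delta/\sqrt\eps)^k)$. This is $1+O(\eps^N)$ for every $N$.

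Apply Proposition \ref{prop:stability} to the pair $(\mu_{n+1},\nu_{n+1})$ and to $\tilde\pi=\frac{\mu_{n+1}}{\mu_n}(x)\frac{\nu_{n+1}}{\nu_n}(y)\,\pi_n^\eps$. Here $\eps\log P_\eps\tilde b-S^\eps_{0,n}$ is $O(\eps^N)$ for every $N$, and so is its derivative by \eqref{eq:crude} and interpolation. Together with Theorem \ref{thm:all-orders}, this gives
\[
\nabla S^\eps_{0,n+1}=\nabla S^\eps_{0,n}+O(\eps^2)=c_n+O(\eps^2)\quad\text{on }\Omega .
\]
For $\delta_n$ small we obtain $|\nabla S^\eps_{0,n+1}-c_{n+1}|\ge(n+1)\eps$ on $\Omega$. By Proposition \ref{prop:stability}, if the later $\delta$'s are small enough, then the limit pair satisfies $|\nabla S_0^\eps-\nabla\theta_0|\ge n\eps$ on $\Omega$ at this value of $\eps$.
\end{proof}

\section{Euclidean Marginals}\label{sec:euclid}

From now on $M=\rr^d$, and $\varphi$ is the Brenier potential from $\mu$ to $\nu$.

\begin{assumption}\label{ass:euclid}
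The measures $\mu=e^{-f}$ and $\nu=e^{-h}$ are in $\cP_2(\rr^d)$, with $f,h\in C^3(\rr^d)$, and one of the following holds.
\begin{itemize}
\item[(E1)] For some $m\ge0$, $|\nabla f(x)|+|\nabla h(x)|\le C(1+|x|)^m$, and $\mu,\nu$ have finite moments of order $4m+2$.
\item[(E2)] $I(\mu)$ and $I(\nu)$ are finite, and $\alpha\,\Id\le\nabla^2\varphi\le\beta\,\Id$ for some $\alpha,\beta>0$.
\end{itemize}
\end{assumption}

Case (E2) contains the settings of \cite[Theorem 4]{MP25} and \cite[Assumption 1]{MP26}. In both cases the Fisher informations are finite, hence so are the entropies. By \cite{CEF19}, $\varphi\in C^4$ and $x\mapsto x^*=\nabla\varphi(x)$ is a diffeomorphism of $\rr^d$. We have $\theta_0=\varphi-\frac12|x|^2$, and
\[
K_\eps(x,y)=\sqrt{\mu(x)\nu(y)}\,k_\eps(x,y),\quad k_\eps=(2\pi\eps)^{-d/2}e^{-D/\eps},\quad D(x,y)=\varphi(x)+\varphi^*(y)-x\cdot y .
\]

The subscript $g$ refers to the metric $g=\nabla^2\varphi$, and unmarked symbols are Euclidean. Write $\Cub=\nabla^3\varphi$, so that $\cC=\int|\Cub|_g^2\,d\mu$. Set
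\[
\hat h(x)=h(x^*),\qquad U=\tfrac12(f+\hat h),\qquad\tau=\nabla(\hat h-f),\qquad\Lambda=|\nabla_gf|_g+|\nabla_g\hat h|_g .
\]
The Monge--Amp\`ere equation is $\log\det g=\hat h-f$. It shows that the covector $\tau$ is the trace of $\Cub$, that is, $\tau_k=g^{ij}\varphi_{ijk}$. Note that $\nabla_g\hat h=\nabla h(x^*)$. Let $\Div_\mu W=\mu^{-1}\Div(\mu W)$ and $L=\Div_\mu\nabla_g=g^{ij}\partial_{ij}-\nabla h(x^*)\cdot\nabla$. Differentiating the Monge--Amp\`ere equation twice gives
\begin{equation}\label{eq:twice}
L\varphi_{ab}=g^{ik}g^{jl}\varphi_{aij}\varphi_{bkl}+\big(g\,\nabla^2h(x^*)\,g\big)_{ab}-f_{ab} .
\end{equation}

\subsection{An Integral Estimate for Third Derivatives}
Integrating \eqref{eq:twice} to obtain Sobolev estimates is an idea of Kolesnikov \cite{Kol13}, and logarithmic functions of $\nabla^2\varphi$ are studied for log-concave marginals in \cite{KK15}. We use the logarithms of the principal minors. They control all of $\Cub$ in terms of first derivatives of $f$ and $h$.

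\begin{proposition}\label{prop:third}
Under Assumption \ref{ass:euclid}, the functions $\tr g$, $\tr g^{-1}$ and $\Lambda^2$ are in $L^1(\mu)$. Under (E1), so are $(1+|x^*|^2)^m\tr g$ and $(1+|x|^2)^m\tr g^{-1}$. Moreover $\cC\le C_d\int\Lambda^2d\mu<\infty$.
\end{proposition}

\begin{proof}
The integrability is clear under (E2). Under (E1), let $F(y)=(1+|y|^2)^my$, which is in $L^2(\nu)$. Then $\Div(F\circ\nabla\varphi)\ge(1+|x^*|^2)^m\tr g$. Integrate against $\chi_R\,\mu$ and let $R\to\infty$:
\[
\int(1+|x^*|^2)^m\tr g\,d\mu\le\|F\|_{L^2(\nu)}\sqrt{I(\mu)} .
\]
Exchanging $\mu$ and $\nu$ gives the bound for $g^{-1}$. These two bounds control $|\nabla_g\hat h|_g^2=\nabla h\cdot g\nabla h$ and $|\nabla_gf|_g^2=\nabla f\cdot g^{-1}\nabla f$. In both cases it follows that
\begin{equation}\label{eq:cutoff}
\int|\nabla_g\chi_R|_g^2\,d\mu\le R^{-2}\int\tr g^{-1}\,d\mu\longrightarrow0 .
\end{equation}

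Fix $1\le k<d$. Let $\ell_k=\log\det(\varphi_{ab})_{a,b\le k}$, and let $P$ be the inverse of this block, padded with zeros. Let $e_1,\dots,e_d$ be the $g$-orthonormal frame obtained from the standard basis by Gram--Schmidt, and write $\Cub_{ijl}=\Cub(e_i,e_j,e_l)$. Then $P=\sum_{a\le k}e_a\otimes e_a$. By the chain rule and \eqref{eq:twice},
\[
L\ell_k=P^{ab}L\varphi_{ab}-\sum_{a,j\le k}\sum_l\Cub_{ajl}^2=\sum_{a\le k<j}\sum_l\Cub_{ajl}^2+P^{ab}\big(\partial_a\tau_b-\varphi_{abj}h_j(x^*)\big).
\]
Rearranging,
\[
\sum_{a\le k<j}\sum_l\Cub_{ajl}^2=\Div_\mu(\nabla_g\ell_k-P\tau)-P^{ab}f_a\tau_b+(\partial_aP^{ab})\tau_b+P^{ab}\varphi_{abj}h_j(x^*).
\]
Here $\partial_aP^{ab}=-P^{ai}\varphi_{aij}P^{jb}$, $0\le P\le g^{-1}$ and $|\tau|_g\le\min(\Lambda,\sqrt d\,|\Cub|_g)$. So the field under the divergence has $g$-norm at most $C_d|\Cub|_g$, and the other terms are at most $C_d(\Lambda^2+\Lambda|\Cub|_g)$.

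Up to permutation, every component of $\Cub$ whose indices are not all equal appears on the left for some $k$. The remaining components are $\Cub_{lll}=\tau(e_l)-\sum_{j\ne l}\Cub_{jjl}$. Summing over $k$ and integrating against $\chi_R^2\,\mu$ therefore gives
\[
\int\chi_R^2|\Cub|_g^2\,d\mu\le C_d\int\Big(\chi_R|\nabla_g\chi_R|_g|\Cub|_g+\chi_R^2\Lambda|\Cub|_g+\chi_R^2\Lambda^2\Big)d\mu .
\]
Absorb the factors $\chi_R|\Cub|_g$ on the left by Young's inequality, and use \eqref{eq:cutoff}.
\end{proof}

\subsection{The Barycentric Projection}
Let $\mathcal T_\eps(x)=\E_{\pi^\eps}[Y|X=x]=x+\nabla S_0^\eps(x)$. It is the gradient of a smooth convex function.

\begin{theorem}\label{thm:euclid}
Under Assumption \ref{ass:euclid}, $\cI=\cB+\frac13\cC<\infty$, and
\[
G_\eps:=\frac{\mathcal T_\eps-\nabla\varphi}{\eps}\longrightarrow-\frac12\nabla f\quad\text{in }L^1_{\mathrm{loc}}(\rr^d).
\]
Under (E2) the convergence holds in $L^2(\mu)$, so that $\int|\mathcal T_\eps-\nabla\varphi|^2d\mu=\frac{\eps^2}4I(\mu)+o(\eps^2)$.
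\end{theorem}

The formula for $\cI$ extends the affine and one dimensional calculations in \cite{MP25}.

\begin{proof}
\textbf{Step 1: The formula for $\cI$.} Fix $t\in(0,1)$. Let $\nabla u=T_t^{-1}$ be the Brenier map from $\rho_t$ to $\mu$. At $z=T_t(x)$ we have $A:=\nabla^2u(z)=((1-t)\Id+tg(x))^{-1}$. Apply \eqref{eq:twice} to $u$ and take the Euclidean trace. Since $\Delta\log\rho_t=\Div_{\rho_t}\nabla\log\rho_t-|\nabla\log\rho_t|^2$, we get
\begin{equation}\label{eq:pointwise-fisher}
|\nabla\log\rho_t|^2=\tr\big(A^2\nabla^2f(x)\big)+u^{ik}u^{jl}u_{aij}u_{akl}+\Div_{\rho_t}\big(\nabla\log\rho_t-A^{-1}\nabla\Delta u\big).
\end{equation}
In the variable $x$, the last term is $\Div_\mu W_t$, where $W_t=-A^2\nabla_x(f-\log\det A)-A\nabla_x\tr A$.

At a fixed $x$, diagonalize $g$, with eigenvalues $\lambda_i$. Put $a_i=(1-t+t\lambda_i)^{-1}$ and $m_i=t\lambda_ia_i$. Then $m_i$ increases from $0$ to $1$ with $\dot m_i=\lambda_ia_i^2$. In particular $\int_0^1A^2dt=g^{-1}$. Now write $\Cub_{ijk}=\varphi_{ijk}/\sqrt{\lambda_i\lambda_j\lambda_k}$. Since $u_{ijk}=-ta_ia_ja_k\varphi_{ijk}$, the middle term in \eqref{eq:pointwise-fisher} is $\sum m_im_j\dot m_k\Cub_{ijk}^2$. By symmetry its integral over $t$ is $\frac13|\Cub|_g^2$. The components of $W_t$ in the $g$-orthonormal eigenframe are
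\[
-\dot m_l\Big(\frac{f_l}{\sqrt{\lambda_l}}+\sum_km_k\Cub_{kkl}\Big)+m_l\sum_k\dot m_k\Cub_{kkl},
\]
so $\int_0^1|W_t|_g\,dt\le C_d(\Lambda+|\Cub|_g)$. Finally $\tr(g^{-1}\nabla^2f)=Lf+\nabla f\cdot\nabla h(x^*)$. Altogether,
\[
\int_0^1|\nabla\log\rho_t|^2(T_tx)\,dt=\nabla f\cdot\nabla h(x^*)+\frac13|\Cub|_g^2+\Div_\mu\Big(\nabla_gf+\int_0^1W_t\,dt\Big).
\]
Integrate against $\chi_R\,\mu$. By Proposition \ref{prop:third} and \eqref{eq:cutoff}, the divergence disappears as $R\to\infty$. This proves the formula. Assumption \ref{ass:manifold} therefore holds, and Theorem \ref{thm:score} with $\Omega=\rr^d$ gives the local convergence.

\textbf{Step 2: Convergence in $L^2(\mu)$.} Assume (E2). Since $G_\eps\to-\frac12\nabla f$ in $\mu$-probability, it suffices to show that $\limsup\|G_\eps\|_{L^2(\mu)}\le\|\nabla\sqrt\mu\|_2$. Let $w_\eps(x)=\int k_\eps(x,y)\sqrt{\nu(y)}\,dy$, so that $Z_\eps=\int w_\eps\sqrt\mu$. We show in the Appendix that
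\begin{equation}\label{eq:grad-w}
\nabla w_\eps\to\nabla\sqrt\mu\quad\text{in }L^2(\rr^d).
\end{equation}
We use a test function of the kind introduced in \cite{PNW21}. Fix $0<\sigma<1/\beta$ and let $\zeta=\sigma G_\eps$, which is in $L^2(\mu)$. Because $g\le\beta\,\Id$,
\[
\exp\Big(\zeta(x)\cdot(y-x^*)-\frac{\beta\eps}2|\zeta(x)|^2\Big)k_\eps(x,y)\le k_\eps\big(x+\eps\zeta(x),y\big).
\]
The Donsker--Varadhan inequality and $\log s\le s-1$ give
\[
\eps\sigma\Big(1-\frac{\beta\sigma}2\Big)\|G_\eps\|_{L^2(\mu)}^2\le H(\pi^\eps|K_\eps/Z_\eps)+\frac1{Z_\eps}\int\sqrt\mu\,\big(w_\eps(x+\eps\zeta)-w_\eps(x)\big)dx .
\]
For $s\in[0,1]$, the map $x+s\eps\zeta=x+s\sigma(\mathcal T_\eps-\nabla\varphi)$ is the gradient of a $(1-\beta\sigma)$-strongly convex function. It is injective, with Jacobian at least $(1-\beta\sigma)^d$. So the last integral is at most $\eps\sigma(1-\beta\sigma)^{-d/2}\|G_\eps\|_{L^2(\mu)}\|\nabla w_\eps\|_2$. Divide by $\eps\sigma$, use \eqref{eq:kernel} and \eqref{eq:grad-w}, and then let $\sigma\downarrow0$.
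\end{proof}

\section{The Mirror Langevin Approximation}\label{sec:mld}

The generator of \eqref{eq:MLD} is $\frac12L$, and its coefficients are locally Lipschitz. By \eqref{eq:cutoff} its Dirichlet form is recurrent, so the process does not explode \cite[Section 1.6]{FOT11}. Started from $\mu$, it is stationary and reversible. Let $\Pi_{\mathrm{sym}}(\mu)$ be the set of couplings of $\mu$ with itself that are invariant under exchange of the coordinates, and write $\bar\gamma=(\Id,\nabla\varphi)_\#\gamma$.

\begin{theorem}\label{thm:mld}
Under Assumption \ref{ass:euclid},
\[
\lim_{\eps\downarrow0}\frac1\eps H(\bar\ell_\eps|\pi^\eps)=\lim_{\eps\downarrow0}\frac1\eps\inf_{\gamma\in\Pi_{\mathrm{sym}}(\mu)}H(\bar\gamma|\pi^\eps)=\frac1{48}\int|\nabla^3\varphi|_g^2\,d\mu .
\]
The limit is finite, and it is zero if and only if $\nabla\varphi$ is affine.
\end{theorem}

The obstacle in \cite{MP25} was the lack of a global remainder estimate for the heat kernel of $g$. We avoid it by bounding the Fisher information of that kernel from below with an explicit test field. For $x,x'\in\rr^d$ define
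\begin{gather*}
\xi_1=x-x',\qquad\xi_2=g(x)^{-1}(x^*-x'^*),\qquad\xi=\tfrac12(\xi_1+\xi_2),\qquad n=\tfrac12(\xi_1-\xi_2),\\
r^2=(x-x')\cdot(x^*-x'^*),\qquad\omega=\tfrac12\nabla f(x)\cdot(x-x')+\tfrac12\nabla h(x^*)\cdot(x^*-x'^*).
\end{gather*}
Norms, tensors and derivatives are taken at $x$, with $x'$ fixed. Note that $r^2=D(x,x'^*)+D(x',x^*)$, and that $\xi_2$ is the field $x^*-x'^*$ of the dual coordinates. Direct differentiation gives
\begin{equation}\label{eq:identities}
|\xi|_g^2=r^2+|n|_g^2,\qquad\nabla_gr^2=2\xi,\qquad\Div_\mu\xi=d-\omega,\qquad\xi\cdot\nabla|n|_g^2=\Cub(\xi,\xi,n).
\end{equation}

Inside expectations we take $(x,x')=(X_t,X_0)$, which has the same law as $(X_0,X_t)$. By Taylor's formula, as $t\downarrow0$,
\begin{equation}\label{eq:in-law}
\big(x,\ \xi/\sqrt t,\ n/t\big)\ \to\ (x,\,Z,\,n_*)\ \text{ in law},\qquad n_*=\tfrac14g^{-1}\Cub(Z,Z,\cdot),
\end{equation}
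where $x\sim\mu$ and, given $x$, $Z\sim N(0,g(x)^{-1})$. The following estimates are proved in the Appendix.

\begin{proposition}\label{prop:increments}
Let Assumption \ref{ass:euclid} hold, and let $\eta$ be a smooth compactly supported vector field. As $t\downarrow0$:
\begin{itemize}
\item[(i)] $\|X_t-X_0\|_{L^2}$, $\|Y_t-Y_0\|_{L^2}$ and $\E|\omega|$ are $O(\sqrt t)$. Moreover
\begin{gather*}
\E[\omega]=\frac t2\,\cB+o(t),\qquad\E\langle\xi,\eta\rangle_g=\frac t2\int\langle\eta,\nabla_gU\rangle_g\,d\mu+o(t),\\
\E[r^2|X_0]=td-\int_0^t\E[\omega(X_s,X_0)|X_0]\,ds .
\end{gather*}
\item[(ii)] With $\delta_t=\min(1,|n|_g^2/t)$, the family $\delta_t/t$ is uniformly integrable. Both $\E[\delta_t^2]$ and $\E[\delta_t|\omega|]$ are $o(t)$.
\end{itemize}
\end{proposition}

In particular $\E[r^2]=td-\frac14t^2\cB+o(t^2)$.

\begin{proof}[Proof of Theorem \ref{thm:mld}]
The function $\log(\pi^\eps/K_\eps)$ is the sum of a $\mu$-integrable function of $x$ and a $\nu$-integrable function of $y$ \cite[Theorem 4.2]{Nut22}. Hence
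\begin{equation}\label{eq:pythagoras}
H(\pi|\pi^\eps)=H(\pi|K_\eps)-H(\pi^\eps|K_\eps)\quad\text{for all }\pi\in\Pi(\mu,\nu).
\end{equation}
Since $\mathrm{Law}(X_0,X_\eps)\in\Pi_{\mathrm{sym}}(\mu)$, it suffices to bound the infimum from below and $H(\bar\ell_\eps|\pi^\eps)$ from above.

\textbf{Step 1: The lower bound.} Pulling back the second coordinate of $K_\eps/Z_\eps$ by $\nabla\varphi$ gives the probability density
\[
\varrho(x,x')=Z_\eps^{-1}k_\eps(x,x'^*)\sqrt{\mu(x)\mu(x')\det g(x')} .
\]
Let $\check\varrho(x,x')=\varrho(x',x)$. By \eqref{eq:pythagoras} and \eqref{eq:kernel}, $H(\bar\gamma|\pi^\eps)=H(\gamma|\varrho)-o(\eps)$, with an error that does not depend on $\gamma$. If $\gamma$ is symmetric, then $H(\gamma|\varrho)=H(\gamma|\check\varrho)$, and Jensen's inequality gives
\[
H(\gamma|\varrho)=H\big(\gamma\big|\sqrt{\varrho\check\varrho}\big)\ge-\log\iint\sqrt{\varrho\check\varrho}\ \ge\ \frac12\iint\varrho\,\big(1-\sqrt{\check\varrho/\varrho}\big)^2 .
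\]
Substitute $x'=x+\sqrt\eps z$. The density of $(x,z)$ converges pointwise to that of $(x,Z)$. We have
\begin{equation}\label{eq:bregman}
\frac{D(x,x'^*)}\eps=\int_0^1s\,z\cdot g(x+s\sqrt\eps z)z\,ds,
\end{equation}
and $D(x',x^*)/\eps$ is the same integral with weight $1-s$. So for fixed $x$ and $z$,
\[
\log\frac{\check\varrho}{\varrho}=\frac{\sqrt\eps}6\big(\Cub(z,z,z)-3\tau(z)\big)+o(\sqrt\eps).
\]
The bracket is a third order Hermite polynomial for the law of $Z$, with second moment $6|\Cub|_g^2$. By Fatou's lemma,
\[
\liminf_{\eps\downarrow0}\frac1\eps\inf_\gamma H(\bar\gamma|\pi^\eps)\ge\frac12\cdot\frac14\cdot\frac6{36}\,\cC=\frac{\cC}{48}.
\]

\textbf{Step 2: Reduction to a Fisher information.} Let $\sfp_t(x',x)$ be the transition density of \eqref{eq:MLD} with respect to $\mu$. Its squared $L^2(\mu)$ norm in $x$ is $\sfp_{2t}(x',x')<\infty$. Define
\[
m_t(x')=\int\sfp_t\log\sfp_t\,d\mu(x)+\frac d2\log(2\pi et)-U(x'),\qquad j_t(x')=\int|\nabla_g\log\sfp_t|_g^2\,\sfp_t\,d\mu(x).
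\]
De Bruijn's identity gives $\partial_tm_t=\frac12(d/t-j_t)$.

We claim that $\limsup_{t\downarrow0}m_t(x')\le0$ for every $x'$. By the local limit theorem for elliptic diffusions, $(2\pi t)^{d/2}\sfp_t(x',x'+\sqrt tz)\to\exp(U(x')-\frac12|z|_{g(x')}^2)$ locally uniformly in $z$. So, given $X_0=x'$, the variable $(2\pi t)^{d/2}\sfp_t(x',X_t)$ converges in law to $\exp(U(x')-\frac12|N|^2)$, with $N$ standard Gaussian. Its mean $(2\pi t)^{d/2}\sfp_{2t}(x',x')$ stays bounded, so the positive part of its logarithm is uniformly integrable. Fatou's lemma proves the claim.

The density of $\bar\ell_\eps$ is $\sfp_\eps(x,\nabla\varphi^*(y))\mu(x)\nu(y)$. By reversibility, $\E[D(X_0,Y_\eps)]=\frac12\E[r^2]$ at $t=\eps$. Hence
\begin{equation}\label{eq:entropy-mld}
H(\bar\ell_\eps|K_\eps)=\int m_\eps\,d\mu-\frac d2+\frac{\E[r^2]}{2\eps}=\int m_\eps\,d\mu-\frac\eps8\,\cB+o(\eps).
\end{equation}

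\textbf{Step 3: The test field.} Fix a smooth compactly supported field $\eta$, and set
\[
q=|\xi|_g^2+t,\qquad\kappa=\frac{r^2+t}{q}=1-\frac{|n|_g^2}{q},\qquad\zeta=\frac{\kappa\,\xi}{t}-\eta,\qquad\Psi_t=2\Div_\mu\zeta-|\zeta|_g^2 .
\]
The factor $\kappa$ damps the field on the rare event that $g$ changes substantially along the path. Note that $0\le1-\kappa\le\delta_t$. By \eqref{eq:identities},
\[
\xi\cdot\nabla\kappa=\frac{2(1-\kappa)|\xi|_g^2-\kappa\,\Cub(\xi,\xi,n)}{q},\qquad r^2-\kappa^2|\xi|_g^2=\kappa|n|_g^2-(1-\kappa^2)t .
\]
Since $\kappa|n|_g\le\kappa|\xi|_g\le\sqrt{r^2+t}$, both $|\zeta|_g^2$ and $\Div_\mu\zeta$ are integrable. Integrate the inequality $|\nabla_g\log\sfp_t+\chi_R\zeta|_g^2\ge0$ against $\sfp_t\,d\mu$, integrate by parts, and let $R\to\infty$ using \eqref{eq:cutoff}. This gives
\begin{equation}\label{eq:cramer-rao}
j_t(X_0)\ge\E[\Psi_t|X_0]\quad\text{almost surely}.
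\end{equation}
Expanding,
\begin{equation}\label{eq:Psi}
\Psi_t=\frac{2d}t-\frac{r^2}{t^2}-\frac{2\kappa\omega}t+\frac{2\kappa}t\langle\xi,\eta\rangle_g-2\Div_\mu\eta-|\eta|_g^2+\Xi_t,
\end{equation}
where
\[
\Xi_t=\frac{1-\kappa}t\Big(\frac{4|\xi|_g^2}q-2d-1-\kappa\Big)+\kappa\Big(\frac{|n|_g^2}{t^2}-\frac{2\,\Cub(\xi,\xi,n)}{tq}\Big).
\]
Because $|\Cub(\xi,\xi,n)|\le q|\Cub|_g|n|_g$, completing the square gives
\[
\Xi_t\ge-(2d+2)\,\delta_t/t-|\Cub|_g^2 .
\]
By Propositions \ref{prop:third} and \ref{prop:increments}(ii), the negative parts of $\Xi_t$ are uniformly integrable. By \eqref{eq:Psi} and Proposition \ref{prop:increments}(i), the positive part of $d/t-\E[\Psi_t|X_0]$ then has expectation $O(t^{-1/2})$. So Step 2, \eqref{eq:cramer-rao} and Fubini's theorem yield
\begin{equation}\label{eq:m-bound}
\int m_\eps\,d\mu\le\frac12\int_0^\eps\Big(\frac dt-\E[\Psi_t]\Big)dt .
\end{equation}

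\textbf{Step 4: The constant.} Let $Q=1+|Z|_g^2$. Since $\Cub(Z,Z,n_*)=4|n_*|_g^2$, \eqref{eq:in-law} shows that $\Xi_t$ converges in law to
\[
\Xi_*=|n_*|_g^2\Big(1+\frac{4|Z|_g^2}{Q^2}-\frac{2d+10}Q\Big).
\]
The function $|n_*|_g^2$ is homogeneous of degree four in $Z$. Gaussian integration by parts for the field $Z|n_*|_g^2/Q$ gives
\[
\E\Big[|n_*|_g^2\Big(\frac{d+4}Q-\frac{2|Z|_g^2}{Q^2}-\frac{|Z|_g^2}Q\Big)\Big]=0 .
\]
Add twice this identity to $\E[\Xi_*]$ and use Fatou's lemma:
\[
\liminf_{t\downarrow0}\E[\Xi_t]\ge\E[\Xi_*]=-\E|n_*|_g^2=-\frac18\,\cC-\frac1{16}\int|\tau|_g^2\,d\mu .
\]
By Proposition \ref{prop:increments}, replacing $\kappa$ by $1$ in the third and fourth terms of \eqref{eq:Psi} changes their expectations by $o(1)$. Therefore
\[
\liminf_{t\downarrow0}\Big(\E[\Psi_t]-\frac dt\Big)\ge-\frac34\,\cB-\frac18\,\cC+\int\Big(\frac14|\nabla_gU|_g^2-\frac1{16}|\tau|_g^2-\Big|\eta-\frac12\nabla_gU\Big|_g^2\Big)d\mu .
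\]
By polarization, $|\nabla_gU|_g^2-\frac14|\tau|_g^2=\langle\nabla_gf,\nabla_g\hat h\rangle_g=\nabla f\cdot\nabla h(x^*)$. Letting $\eta\to\frac12\nabla_gU$ in $L^2(\mu)$, the right side tends to $-\frac12\cB-\frac18\cC$. Now \eqref{eq:entropy-mld} and \eqref{eq:m-bound} give
\[
H(\bar\ell_\eps|K_\eps)\le\eps\Big(\frac{\cB}8+\frac{\cC}{16}\Big)+o(\eps).
\]
By Theorems \ref{thm:kernel} and \ref{thm:euclid}, $H(\pi^\eps|K_\eps)=\eps(\cB/8+\cC/24)+o(\eps)$. Subtracting and using \eqref{eq:pythagoras}, we conclude that $H(\bar\ell_\eps|\pi^\eps)\le\eps\,\cC/48+o(\eps)$.
\end{proof}

\section{Appendix}
\subsection{Deferred Proofs}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
Suppose first that $\theta$ is bounded. Then $\vartheta_t=Q_t\theta$ is bounded, is Lipschitz on $[\delta,1]\times M$ for each $\delta>0$, and satisfies $\partial_t\vartheta+\frac12|\nabla\vartheta|^2=0$ a.e. The function $F_t=P_{\eps t}(e^{-\theta/\eps}w)$ is smooth in $t>0$ with values in $H^1(M)$. Hence
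\[
\frac d{dt}\int e^{2\vartheta/\eps}F^2=-\int e^{2\vartheta/\eps}\Big(\frac1\eps|\nabla\vartheta|^2F^2+2F\nabla F\cdot\nabla\vartheta+\eps|\nabla F|^2\Big)=-\eps\|\nabla u_t\|_2^2 .
\]
Since $\vartheta_t\le\theta$, we have $\limsup_{t\downarrow0}\|u_t\|_2\le\|w\|_2$. This proves the bounded case.

In general, apply this case to $\theta^n=\min(n,\max(-n,\theta))$ and $w1_{\{|\theta|\le n\}}$. Then $Q_t\theta^n=\min(n,Q_t\max(-n,\theta))\to Q_t\theta$ pointwise, and the semigroup factor increases to $P_{\eps t}(e^{-\theta/\eps}w)$. So $u_t^n\to u_t$ pointwise for $t<1$, and $\liminf u_1^n\ge u_1$. Conclude by Fatou's lemma and weak lower semicontinuity of the Dirichlet integral.
\end{proof}

\begin{proof}[Proof of \eqref{eq:grad-w}]
Write $y=x'^*$ with $x'=x+\sqrt\eps z$, and let $x_s=x+s(x'-x)$ and $\psi=\sqrt\mu$. Then $\sqrt{\nu(y)}\,dy=\psi(x')\sqrt{\det g(x')}\,dx'$. By \eqref{eq:bregman},
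\[
w_\eps(x)=(2\pi)^{-d/2}\int\exp\Big(-\int_0^1s\,z\cdot g(x_s)z\,ds\Big)\big(\psi\sqrt{\det g}\big)(x+\sqrt\eps z)\,dz .
\]
Fix $x_0$, and split the integral with a smooth cutoff in $x'$ equal to $1$ on the unit ball about $x_0$. Near $x_0$, the inner part converges to $\psi$ in $C^1$ by dominated convergence. The outer part and its gradient are exponentially small, by Cauchy--Schwarz and $D(x,y)\ge\frac\alpha2|x'-x|^2$. So $\nabla w_\eps\to\nabla\psi$ pointwise.

It remains to find a majorant. We have $\eps\nabla_xk_\eps=(y-x^*)k_\eps$ and $\eps\nabla_yk_\eps=-(x'-x)k_\eps$. An integration by parts in $y$ gives
\[
\nabla w_\eps(x)=g(x)\int k_\eps\nabla\sqrt\nu\,dy+\frac1\eps\int\!\!\int_0^1\big(g(x_s)-g(x)\big)(x'-x)\,ds\;k_\eps\sqrt\nu\,dy .
\]
Let $N=(|\nabla^3\varphi|+|\nabla f|+|\nabla h(x^*)|)\psi$, which is in $L^2(\rr^d)$ by Proposition \ref{prop:third} and (E2). The identity
\[
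\big(g(x_s)-g(x)\big)\psi(x')=\big[(g\psi)(x_s)-(g\psi)(x)\big]+g(x_s)\big[\psi(x')-\psi(x_s)\big]-g(x)\big[\psi(x')-\psi(x)\big]
\]
bounds its left side by $C|x'-x|\int_0^1N(x_r)\,dr$. Consequently
\[
|\nabla w_\eps(x)|\le C\int e^{-\alpha|z|^2/2}\Big(N(x+\sqrt\eps z)+|z|^2\int_0^1N(x+r\sqrt\eps z)\,dr\Big)dz .
\]
The right side converges in $L^2(\rr^d)$, by continuity of translations. The generalized dominated convergence theorem gives \eqref{eq:grad-w}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:increments}]
(i) By Proposition \ref{prop:third} and stationarity, the martingale parts of $X_t-X_0$ and $Y_t-Y_0$ are $O(\sqrt t)$ in $L^2$, and the drift parts are $O(t)$. This gives the three bounds. For a vector field $W\in L^2(\mu)$, continuity of the semigroup on $L^2(\mu)$ gives
\begin{align*}
\E[W(X_0)\cdot(X_0-X_t)]&=\frac t2\int W\cdot\nabla h(x^*)\,d\mu+o(t),\\
\E[W(X_0)\cdot(Y_0-Y_t)]&=\frac t2\int W\cdot\nabla f\,d\mu+o(t).
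\end{align*}
By reversibility these yield the expansions of $\E[\omega]$ and $\E\langle\xi,\eta\rangle_g$. The formula for $r^2=(X_t-X_0)\cdot(Y_t-Y_0)$ is It\^o's product rule. The stochastic integrals in it are martingales because both factors have square integrable suprema and integrable brackets.

(ii) We use two general facts.

First, if the total brackets of a family of continuous Hilbert space valued martingales $M$ started at $0$ are uniformly integrable, then so are the variables $\sup\|M\|^2$. To see this, stop $M$ when its bracket reaches a level $R$. The supremum of the stopped martingale is bounded in $L^4$, and that of the remainder has second moment at most $4\E(\langle M\rangle-R)_+$.

Second, let $F$ be a $C^2$ map into a Hilbert space with $\int\|\nabla_gF\|_g^2\,d\mu<\infty$. Then
\begin{equation}\label{eq:LZ}
t^{-1}\sup_{s\le t}\|F(X_s)-F(X_0)\|^2\quad\text{is uniformly integrable in }t.
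\end{equation}
Indeed, the Lyons--Zheng decomposition \cite{LZ88} writes the increment as half the sum of a forward and a backward martingale increment. Both martingales have total bracket $\int_0^t\|\nabla_gF\|_g^2(X_s)\,ds$. Time averages of a function in $L^1(\mu)$ along a stationary process are uniformly integrable, so the first fact applies.

Let $F(x)\in L^2(\rr^d)$ be the square root of the density of $N(0,g(x))$. Gaussian integration gives $\|\nabla_gF\|_g^2=\frac18|\Cub|_g^2$ and
\[
\|F(x)-F(x')\|^2=2-2\prod_i\cosh\big(\tfrac12\log\sigma_i\big)^{-1/2}\ge c\min\Big(1,\sum_i\log^2\sigma_i\Big),
\]
where $\sigma_i$ are the eigenvalues of $g(x)^{-1}g(x')$. Set $\Gamma_t=\sup_{s\le t}\|F(X_s)-F(X_0)\|^2$. Since $\cC<\infty$, \eqref{eq:LZ} shows that $\Gamma_t/t$ is uniformly integrable.

Write $g_s=g(X_s)$, and let $\varsigma$ be the first time at which $\frac12g_0<g_s<2g_0$ fails. Then $1_{\{\varsigma\le t\}}\le C\Gamma_t$. By reversibility we may take $(x,x')=(X_0,X_t)$, and then \eqref{eq:MLD} gives
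\[
2g_0^{1/2}n=\int_0^tg_0^{-1/2}(g_s-g_0)g_s^{-1/2}\,dB_s+\frac12\int_0^t\big(g_0^{1/2}\nabla h(Y_s)-g_0^{-1/2}\nabla f(X_s)\big)ds .
\]
Let $M$ be the stochastic integral stopped at $\varsigma$. Its bracket at time $t$ is at most $Ct\Gamma_t$, and
\[
\frac{\delta_t}t\le C\Big(\frac{\Gamma_t}t+\frac{|M_t|^2}{t^2}+\frac1t\int_0^t\Lambda^2(X_s)\,ds\Big).
\]
Each term on the right is uniformly integrable. Since $\delta_t\le1$ and $\delta_t\to0$ in probability by \eqref{eq:in-law}, it follows that $\E[\delta_t^2]=o(t)$.

It remains to estimate $\E[\delta_t|\omega|]$. Under (E1), let $F(x)=(1+|x|^2)^{m/2}x$. Then $\nabla F\ge(1+|x|^2)^{m/2}\Id$, and at least a third of any segment starting at $x$ lies outside the open ball of radius $|x|/2$ about the origin. Hence $(1+|x|)^m|x-x'|\le C|F(x)-F(x')|$, and
\[
|\omega|\le C|F(X_t)-F(X_0)|+C|F(Y_t)-F(Y_0)| .
\]
By Proposition \ref{prop:third}, \eqref{eq:LZ} applies to $F$ and to $F\circ\nabla\varphi$. So $\|\omega\|_{L^2}=O(\sqrt t)$, and Cauchy--Schwarz gives the claim.

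Under (E2), split the increments in $\omega$ into martingale and drift parts. Given $X_0$, the martingale parts have variance at most $Ct$, so they contribute at most $C\sqrt t\,\|\delta_t\|_{L^2}=o(t)$. The drift parts contribute at most $Ct\,\|\delta_t(|\nabla f(X_0)|+|\nabla h(Y_0)|)\|_{L^2}$, which is $o(t)$ by dominated convergence.
\end{proof}

\end{document}
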